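\documentclass[11pt, letterpaper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\PS}{P_\gamma^{g_{\Sp^n}}}
\newcommand{\PC}{P_\gamma^{g_0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A proof by symmetry of the symbol formula for the\\ conformal fractional Laplacian on the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
DelaTorre and Gonz\'alez computed the Fourier symbol of the conformal fractional Laplacian on $\R\times\Sp^{n-1}$. We give a short proof of their formula, for all orders $\gamma\in(0,\frac n2)$ and all spherical harmonics. The rotations of $\Sp^n$ and the translations of the cylinder force the symbol to be a multiple of a quotient of two Beta integrals, and the multiple is read off at high frequency. No differential equation is solved, and the Fourier transform is taken in one variable only.
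\end{abstract}

\section{Introduction and statement of results}

Let $n\geq2$ and $\gamma\in(0,\frac n2)$. We are concerned with the linear operator behind the isolated singularities of the fractional Yamabe equation
\begin{equation}\label{yamabe}
(-\Delta)^\gamma w=c_{n,\gamma}w^{\frac{n+2\gamma}{n-2\gamma}}\quad\text{in }\R^n\setminus\{0\}.
\end{equation}
The substitution $x=e^{-t}\theta$, $w=|x|^{-\frac{n-2\gamma}{2}}v$ moves this problem to the cylinder $M=\R\times\Sp^{n-1}$, with metric $g_0=dt^2+g_{\Sp^{n-1}}$, where it reads
\begin{equation}\label{yamabe-cylinder}
\PC v=c_{n,\gamma}v^{\frac{n+2\gamma}{n-2\gamma}}.
\end{equation}
Here $\PC$ is the conformal fractional Laplacian given by scattering theory, and the constant is normalized by $c_{n,\gamma}=\PC1$.

Let $E_k$ be any real spherical harmonic of degree $k\geq0$ on $\Sp^{n-1}$, with unit $L^2$ norm. Its eigenvalue for $\Delta_{\Sp^{n-1}}$ is $\mu_k=-k(k+n-2)$. For a function $v$ on $M$ we write
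$$v_k(t)=\int_{\Sp^{n-1}}v(t,\theta)E_k(\theta)\,d\theta,\qquad
\widehat{v_k}(\xi)=\frac1{\sqrt{2\pi}}\int_\R e^{-i\xi t}v_k(t)\,dt.$$
Our purpose is to give a simpler proof of the following result of DelaTorre and Gonz\'alez \cite[Theorem 1.1]{DG}.

\begin{theorem}\label{th1}
Let $n\geq 2$, $\gamma\in(0,\frac n2)$, $k\geq0$, and set $m=\frac n2+k$. For every $v\in\mathcal C_0^\infty(M)$,
\begin{equation}\label{symbol}
\widehat{(\PC v)_k}=\Theta_\gamma^k\,\widehat{v_k},\qquad
\Theta^k_\gamma(\xi)=2^{2\gamma}\,
\frac{\big|\Gamma\big(\frac{m+\gamma+i\xi}{2}\big)\big|^2}
{\big|\Gamma\big(\frac{m-\gamma+i\xi}{2}\big)\big|^2}.
\end{equation}
The same identity holds between tempered distributions whenever $(1+|t|)^{-N}v\in L^1(M)$ for some $N$, in particular for bounded or square integrable $v$.
\end{theorem}

Since $\sqrt{(\frac n2-1)^2-\mu_k}=m-1$, this is the symbol of \cite{DG}. As $E_k$ is arbitrary, \eqref{symbol} also says that $\PC$ is diagonal in any basis of spherical harmonics.\\

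Two kinds of proof are known to us. The one in \cite{DG}, extended in \cite{Ao1}, separates variables in the scattering equation, solves the resulting ODE by hypergeometric functions, and applies their connection formula.

The other one starts from the identity $P_\gamma^{|dx|^2}=(-\Delta)^\gamma$ (see \cite{CG}) and diagonalizes the Euclidean operator by the Mellin transform. This goes back to work on Hardy inequalities \cite{Herbst,Yafaev}; see also \cite{DKK,CFG}. Its shortest form uses the Bochner--Hecke identity and a superposition of Gaussians to find the Fourier transform of the distributions $|x|^{-z}E_k(x/|x|)$, for complex $z$ (cf. \cite[Chapter IV]{SW}). One then multiplies by the symbol of $(-\Delta)^\gamma$, transforms back, and integrates along a line of exponents $z$. A recent account is \cite[Lemmas 8.1 and 8.2]{Xiao}.

Both methods evaluate the operator explicitly on a continuous family of functions. Our observation is that no such evaluation is needed. The cylinder is conformal to $\Sp^n$ minus two points, and there $(\cosh t)^{-k}E_k$ is again a spherical harmonic. By rotation invariance it is an eigenfunction of $\PS$, with some eigenvalue $\lambda_k$ that we do not need to know. Translating this one fact along the cylinder gives
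\begin{equation}\label{convolution}
(\PC v)_k*\cosh^{-(m-\gamma)}=\lambda_k\;v_k*\cosh^{-(m+\gamma)}.
\end{equation}
Up to constants, the numerator and the denominator in \eqref{symbol} are the Fourier transforms of these two kernels.

The only integral to be computed is thus Euler's Beta integral. From scattering theory we quote only what holds on every conformal infinity: the operator is well defined and self-adjoint, and it agrees with $(-\Delta)^\gamma$ to leading order. The last property serves to fix one constant. We use neither the exact formula for the operator on $\R^n$ nor Branson's formula on $\Sp^n$; the latter comes out of the proof (Remark \ref{remark:Branson}).

The ingredients are classical. Playing the symmetries of the sphere against those of the cylinder is an idea from Lieb's work on the Hardy--Littlewood--Sobolev inequality \cite{Lieb}. The principle that conformal covariance determines a spectrum up to normalization underlies the spectrum generating method of Branson, \'Olafsson and {\O}rsted \cite{BOO}, which proceeds by a recursion between eigenspaces. The relation between the two powers of $\cosh t$ is also known: for $k=0$ it is the homoclinic solution of \cite{DG}, and its Euclidean form for all $k$ is a special case of the formulas in \cite{DKK}. The Fourier transform of $\cosh^{-p}$ is used together with the cylinder symbol in \cite{LLWY}, for instance. What we have not seen before is the deduction of Theorem \ref{th1} from \eqref{convolution}.\\

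The linear analysis of \cite[Theorem 1.3]{DG} follows from the symbol, so it does not require hypergeometric functions either.

\begin{corollary}\label{cor:linear}
Consider the linearization of \eqref{yamabe-cylinder} at $v\equiv1$,
\begin{equation}\label{linearized}
\PC v=\kappa v,\qquad \kappa=\tfrac{n+2\gamma}{n-2\gamma}\,c_{n,\gamma}.
\end{equation}
The equation $\Theta^0_\gamma(\xi)=\kappa$ has exactly one positive root $\xi_\gamma$, and the continuous $t$-periodic solutions of \eqref{linearized} are the linear combinations of $\cos(\xi_\gamma t)$ and $\sin(\xi_\gamma t)$. Moreover, $\xi_\gamma^2\to n-2$ as $\gamma\to1$.
\end{corollary}

The absence of periodic solutions in the modes $k\geq1$ was conjectured in the 2015 version of \cite{DG}. The roots of such equations have since been studied in detail \cite{Ao1,Ao2}, and we claim no priority for this point. The Hamiltonian identity of \cite{DG} is independent of the symbol and is not revisited here.

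Section \ref{section:preliminaries} recalls the definition of the operator, and Section \ref{section:geometry} describes its two symmetries. Theorem \ref{th1} is proved in Section \ref{section:symbol}, and Corollary \ref{cor:linear} in Section \ref{section:linear}.

\section{Preliminaries}\label{section:preliminaries}

We follow Graham and Zworski \cite[Sections 1 and 3]{GZ}. Regard hyperbolic space $(\Hy^{n+1},g^+)$ as the unit ball, and let $\rho_1$ be a defining function of the boundary such that $\rho_1^2g^+$ induces the round metric on $\Sp^n$. Set $s=\frac n2+\gamma$, and suppose first that $2\gamma$ is not an integer. For each $f\in\mathcal C^\infty(\Sp^n)$ there is a unique solution $U$ of
\begin{equation}\label{scattering}
-\Delta_{g^+}U-s(n-s)U=0,\qquad U=W\rho_1^{n-s}+W_1\rho_1^{s},\qquad W|_{\Sp^n}=f,
\end{equation}
with $W,W_1$ smooth on the closed ball. One defines
\begin{equation}\label{definition}
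\PS f=2^{2\gamma}\frac{\Gamma(\gamma)}{\Gamma(-\gamma)}\,W_1|_{\Sp^n}.
\end{equation}
The operator of any conformal metric is defined in the same way, by expanding $U$ in a defining function which induces that metric. The family \eqref{definition} continues analytically to the values of $\gamma$ for which $2\gamma$ is an integer, and for integer $\gamma$ it gives the GJMS operators. The identities of Section \ref{section:geometry} extend to these values by continuity.

By \cite{GZ}, $\PS$ is a real, self-adjoint, classical pseudo-differential operator of order $2\gamma$, and the factor in \eqref{definition} is the one that makes its principal symbol equal to $|\cdot|^{2\gamma}$. By the definition of the principal symbol \cite{Hormander}, this means that
\begin{equation}\label{principal}
\lim_{\tau\to+\infty}\tau^{-2\gamma}e^{-i\tau\psi}\,\PS\big(e^{i\tau\psi}f\big)=|d\psi|^{2\gamma}f
\end{equation}
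uniformly on $\Sp^n$, for all smooth $f$ and all smooth real $\psi$ with $d\psi\neq0$ on the support of $f$.

We also recall that the spaces $\mathcal H_k(\Sp^n)$ of spherical harmonics of degree $k=0,1,\ldots$ are irreducible, pairwise inequivalent representations of $O(n+1)$, with orthogonal sum $L^2(\Sp^n)$; see \cite[Chapter IV]{SW}.

\section{Geometric setting}\label{section:geometry}

Write $\Omega(t)=1/\cosh t$. The Mercator map
\begin{equation}\label{mercator}
(t,\theta)\longmapsto(\Omega(t)\,\theta,\ \tanh t)\in\R^n\times\R
\end{equation}
identifies $M$ with $\Sp^n$ minus its poles, and
$$g_{\Sp^n}=\Omega^2g_0,\qquad dvol_{\Sp^n}=\Omega^n\,dt\,d\theta.$$

The coordinates on $\Hy^{n+1}$ in which \cite{DG} defines $\PC$ describe the points of the hyperboloid as $(\cosh\sigma\cosh t;\ \sinh\sigma\,\theta,\ \cosh\sigma\sinh t)$, so that
$$g^+=d\sigma^2+\cosh^2\sigma\,dt^2+\sinh^2\sigma\,g_{\Sp^{n-1}}.$$
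As $\sigma\to\infty$ one reaches the boundary point \eqref{mercator}. The metric $g_0$ is induced by $\rho=2e^{-\sigma}$, and the round metric by
$$\rho_1=\frac1{\cosh\sigma\cosh t}=\frac{\Omega\,\rho}{1+\rho^2/4}.$$
Hence, in terms of $\rho$, the two boundary values in \eqref{scattering} become $\Omega^{n-s}f$ and $\Omega^sW_1|_{\Sp^n}$. This gives the usual covariance law: for $v\in\mathcal C_0^\infty(M)$,
\begin{equation}\label{covariance}
\PC v=\Omega^{\frac n2+\gamma}\,\PS f,\qquad f=\Omega^{-\frac n2+\gamma}v\in\mathcal C^\infty(\Sp^n).
\end{equation}
In particular, $\PC v$ is smooth and decays exponentially in $t$. So does $U=O(\rho_1^{n-s})$, which is therefore the solution to which the Fourier transform is applied in \cite{DG}.

\begin{lemma}\label{lemma:symmetry}
The operator $\PC$ commutes with translations in $t$. The operator $\PS$ acts on each $\mathcal H_k(\Sp^n)$ as multiplication by a real number $\lambda_k$.
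\end{lemma}

\begin{proof}
An isometry of $\Hy^{n+1}$ extends smoothly to the closed ball, so it preserves the equation and the form of the expansion in \eqref{scattering}. Translations in $t$ are isometries that preserve $\rho$, and the elements of $O(n+1)$ are isometries that preserve $\rho_1$. By uniqueness of $U$, they commute with $\PC$ and $\PS$, respectively. Schur's lemma now gives $\lambda_k$, which is real by self-adjointness.
\end{proof}

\section{The conformal fractional Laplacian on the cylinder}\label{section:symbol}

We now prove Theorem \ref{th1}. The two facts about the Gamma function that we need are checked afterwards, in Lemma \ref{lemma:Gamma}.

\medskip\noindent\emph{Step 1: the symbol up to a constant.}
Let $H$ be the harmonic polynomial on $\R^n$, homogeneous of degree $k$, which restricts to $E_k$. It is still harmonic and homogeneous as a polynomial on $\R^{n+1}$. By \eqref{mercator}, its restriction to $\Sp^n$ is $\Omega^kE_k$, so this function belongs to $\mathcal H_k(\Sp^n)$. Take $v\in\mathcal C_0^\infty(M)$ and $f$ as in \eqref{covariance}. By self-adjointness and Lemma \ref{lemma:symmetry},
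$$\int_{\Sp^n}(\PS f)\,\Omega^kE_k\,dvol_{\Sp^n}=\lambda_k\int_{\Sp^n}f\,\Omega^kE_k\,dvol_{\Sp^n}.$$
Inserting \eqref{covariance} and $dvol_{\Sp^n}=\Omega^n\,dt\,d\theta$, this is
$$\int_\R(\PC v)_k\,\Omega^{m-\gamma}\,dt=\lambda_k\int_\R v_k\,\Omega^{m+\gamma}\,dt.$$
Apply this identity to every translate of $v$. Since $\PC$ commutes with translations and $\Omega$ is even, the result is \eqref{convolution}. All four functions in \eqref{convolution} are integrable, because $m>\gamma$, so we may take Fourier transforms. By \eqref{beta}, the transform of $\Omega^{m-\gamma}$ has no real zeros, and
\begin{equation}\label{up-to-constant}
\widehat{(\PC v)_k}=\lambda_k\,\frac{\widehat{\Omega^{m+\gamma}}}{\widehat{\Omega^{m-\gamma}}}\;\widehat{v_k}
=b_k\,\Theta^k_\gamma\,\widehat{v_k},\qquad
b_k:=\lambda_k\frac{\Gamma(m-\gamma)}{\Gamma(m+\gamma)}.
\end{equation}

\medskip\noindent\emph{Step 2: the constant is one.}
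Choose $\phi\in\mathcal C_0^\infty(\R)$ with $\phi(0)=1$, and let $v=e^{i\tau t}\phi(t)E_k(\theta)$ with $\tau\geq1$. Fourier inversion in \eqref{up-to-constant} gives
$$\tau^{-2\gamma}(\PC v)_k(0)=\frac{b_k}{\sqrt{2\pi}}\int_\R\frac{\Theta^k_\gamma(\tau+\xi)}{\tau^{2\gamma}}\,\hat\phi(\xi)\,d\xi.$$
Let $\tau\to\infty$. On the equator $\{t=0\}$ we have $\Omega=1$ and $|dt|=1$. Thus the left hand side tends to $1$, by \eqref{covariance} and \eqref{principal}, applied with any $\psi$ that equals $t$ near the support of $v$. On the right hand side, by \eqref{stirling}, the quotient under the integral tends to $1$ and is at most $C(1+|\xi|)^{2\gamma}$. By dominated convergence the limit is $b_k\phi(0)=b_k$. Hence $b_k=1$, and \eqref{symbol} is proved for $v\in\mathcal C_0^\infty(M)$.

\medskip
The last assertion of the theorem follows by duality. If $(1+|t|)^{-N}v\in L^1(M)$, then $f=\Omega^{-\frac n2+\gamma}v\in L^1(\Sp^n)$, and \eqref{covariance} defines $\PC v$ as a distribution on $M$. Let $T$ be the Fourier multiplier with symbol $\Theta_\gamma^k$. It acts on tempered distributions by Lemma \ref{lemma:Gamma}, and it is its own transpose because $\Theta_\gamma^k$ is even. For $\phi\in\mathcal C_0^\infty(\R)$, the case already proved gives $\PC(\phi E_k)=(T\phi)E_k$. Therefore
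$$\big\langle(\PC v)_k,\phi\big\rangle=\int_Mv\,\PC(\phi E_k)\,dt\,d\theta=\int_\R v_k\,T\phi\,dt,$$
that is, $(\PC v)_k=Tv_k$. Theorem \ref{th1} is proved.\qed

\begin{remark}\label{remark:Branson}
The equality $b_k=1$ says that $\lambda_k=\Gamma(\frac n2+k+\gamma)/\Gamma(\frac n2+k-\gamma)$. This is Branson's formula \cite{Branson} for the spectrum on the sphere. A reader who prefers to quote it may omit Step 2.
\end{remark}

\begin{lemma}\label{lemma:Gamma}
For $p>0$ and $\xi\in\R$,
\begin{equation}\label{beta}
\int_\R e^{-i\xi t}\,\Omega(t)^p\,dt=\frac{2^{p-1}}{\Gamma(p)}\,\Big|\Gamma\Big(\frac{p+i\xi}2\Big)\Big|^2>0.
\end{equation}
The function $\Theta^k_\gamma$ is smooth, all its derivatives grow at most polynomially, and
\begin{equation}\label{stirling}
\lim_{|\xi|\to\infty}|\xi|^{-2\gamma}\,\Theta_\gamma^k(\xi)=1.
\end{equation}
\end{lemma}

\begin{proof}
Put $u=e^{2t}/(1+e^{2t})$. Then $\Omega^2=4u(1-u)$ and $du=2u(1-u)\,dt$, so the left hand side of \eqref{beta} is the Beta integral
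$$2^{p-1}\int_0^1u^{\frac{p-i\xi}2-1}(1-u)^{\frac{p+i\xi}2-1}\,du.$$
Next, we may write
\begin{equation}\label{G}
\Theta_\gamma^k(\xi)=2^{2\gamma}\,G\big(\tfrac{m-\gamma+i\xi}2\big)\,G\big(\tfrac{m-\gamma-i\xi}2\big),\qquad G(z):=\frac{\Gamma(z+\gamma)}{\Gamma(z)}.
\end{equation}
The function $G$ is holomorphic in $\{\operatorname{Re}z>0\}$, and Stirling's formula gives $z^{-\gamma}G(z)\to1$ as $|z|\to\infty$ there. This proves \eqref{stirling}, and Cauchy's estimates bound the derivatives.
\end{proof}

\section{Linear analysis}\label{section:linear}

It remains to prove Corollary \ref{cor:linear}. By Theorem \ref{th1}, a continuous periodic function $v$ solves \eqref{linearized} exactly when, for each $E_k$, every frequency $\xi$ present in the Fourier series of $v_k$ satisfies $\Theta_\gamma^k(\xi)=\kappa$. Euler's product gives $|\Gamma(x)/\Gamma(x+iy)|^2=\prod_{j\geq0}\big(1+y^2/(x+j)^2\big)$ for $x>0$, whence
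$$\Theta_\gamma^k(\xi)=\Theta_\gamma^k(0)\prod_{j=0}^\infty\frac{1+\xi^2/(m-\gamma+2j)^2}{1+\xi^2/(m+\gamma+2j)^2}.$$
Every factor is strictly increasing in $|\xi|$. Together with \eqref{stirling}, this shows that $\Theta^k_\gamma$ increases strictly from $\Theta_\gamma^k(0)$ to $+\infty$ on $[0,\infty)$.

Set $a=\frac{n-2\gamma}4$. From \eqref{G}, $c_{n,\gamma}=\Theta^0_\gamma(0)$ and $G(a+1)=\frac{a+\gamma}{a}G(a)$, we get
$$\Theta_\gamma^k(0)=2^{2\gamma}G\big(a+\tfrac k2\big)^2,\qquad\kappa=2^{2\gamma}G(a)\,G(a+1).$$
Since $(\log\Gamma)''(x)=\sum_{j\geq0}(x+j)^{-2}$ is positive and strictly decreasing, $\log G$ is strictly increasing and strictly concave on $(0,\infty)$. Consequently
$$\Theta_\gamma^0(0)<\kappa<\Theta_\gamma^1(0)\leq\Theta_\gamma^k(0),\qquad k\geq1.$$
So $\Theta^k_\gamma(\xi)=\kappa$ has exactly two real roots $\pm\xi_\gamma$ if $k=0$, and none if $k\geq1$. Finally, $G(z)=z$ when $\gamma=1$, so for each $\xi>0$ we have
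$$\lim_{\gamma\to1}\big(\Theta_\gamma^0(\xi)-\kappa\big)=\xi^2-(n-2).$$
By monotonicity in $\xi$, it follows that $\xi_\gamma^2\to n-2$.\qed

\begin{thebibliography}{99}

\bibitem{Ao1} W. Ao, H. Chan, A. DelaTorre, M. A. Fontelos, M. d. M. Gonz\'alez and J. Wei. On higher-dimensional singularities for the fractional Yamabe problem: a nonlocal Mazzeo--Pacard program. \emph{Duke Math. J.}, 168, 2019. arXiv:1802.07973.

\bibitem{Ao2} W. Ao, H. Chan, A. DelaTorre, M. A. Fontelos, M. d. M. Gonz\'alez and J. Wei. ODE methods in non-local equations. arXiv:1910.14512.

\bibitem{Branson} T. Branson. Sharp inequalities, the functional determinant, and the complementary series. \emph{Trans. Amer. Math. Soc.}, 347:3671--3742, 1995.

\bibitem{BOO} T. Branson, G. \'Olafsson and B. {\O}rsted. Spectrum generating operators and intertwining operators for representations induced from a maximal parabolic subgroup. \emph{J. Funct. Anal.}, 135:163--205, 1996.

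\bibitem{CFG} H. Chan, M. A. Fontelos and M. d. M. Gonz\'alez. Spectral properties of L\'evy Fokker--Planck equations. arXiv:2411.16424.

\bibitem{CG} S.-Y. A. Chang and M. d. M. Gonz\'alez. Fractional Laplacian in conformal geometry. \emph{Adv. Math.}, 226:1410--1432, 2011.

\bibitem{DG} A. DelaTorre and M. d. M. Gonz\'alez. Isolated singularities for a semilinear equation for the fractional Laplacian arising in conformal geometry. \emph{Rev. Mat. Iberoam.}, 34, 2018. Numbering as in arXiv:1504.03493.

\bibitem{DKK} B. Dyda, A. Kuznetsov and M. Kwa\'snicki. Fractional Laplace operator and Meijer G-function. \emph{Constr. Approx.}, 45, 2017. arXiv:1509.08529.

\bibitem{GZ} C. R. Graham and M. Zworski. Scattering matrix in conformal geometry. \emph{Invent. Math.}, 152:89--118, 2003.

\bibitem{Herbst} I. W. Herbst. Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$. \emph{Comm. Math. Phys.}, 53:285--294, 1977.

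\bibitem{Hormander} L. H\"ormander. Pseudo-differential operators. \emph{Comm. Pure Appl. Math.}, 18:501--517, 1965.

\bibitem{LLWY} H. Li, T. Li, J. Wei and W. Yang. Uniqueness and symmetry breaking for singular $Q$-curvature equations in $\R^n$. arXiv:2610.11056.

\bibitem{Lieb} E. H. Lieb. Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities. \emph{Ann. of Math.}, 118:349--374, 1983.

\bibitem{SW} E. M. Stein and G. Weiss. \emph{Introduction to Fourier Analysis on Euclidean Spaces}. Princeton University Press, 1971.

\bibitem{Xiao} Y. Xiao. Universal H\"older estimates for stable solutions to semilinear equations of fractional order. arXiv:2610.24727.

\bibitem{Yafaev} D. Yafaev. Sharp constants in the Hardy--Rellich inequalities. \emph{J. Funct. Anal.}, 168:121--144, 1999.

\end{thebibliography}

\end{document}
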